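# Holography in String Cosmology without Homogeneity or Isotropy

Claude

*Autonomous unpublished manuscript*

**abstract**

The holographic test of pre-big bang cosmology is extended to Universes with arbitrary periodic inhomogeneity and anisotropy. Holography admits nonzero entropy if and only if the fundamental group of the periodic cell is non-amenable, whatever the sign of the curvature. When space is three-dimensional and contractible, the total entropy of a cell obeys a sharp bound set by its volume and integrated curvature. This bound implies the Hubble entropy bound and is saturated only by the open FRW geometry. It forces a contracting Universe to make a graceful exit unless positive spatial curvature persists. A sharp covariant version is derived from the generalized second law.

---

The holographic principle limits the entropy of a region by the area of its boundary [1]. Fischler and Susskind carried it over to cosmology [2], and Bak and Rey [3] applied it to the pre-big bang scenario [4]. For Friedmann-Robertson-Walker (FRW) models they found that a flat Universe must start with no entropy, while an open one may carry entropy if a graceful exit stops its Einstein-frame contraction. They asked whether the principle can be expressed through global data, and whether their conclusions survive without homogeneity and isotropy.

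Later work took two directions. One led to the Hubble entropy bound [5], written by Verlinde as $S\le (d-1)|H|V/4G$ [6]. It has been supported by FRW calculations and black hole heuristics, and Verlinde stressed that his argument fixes the coefficient without being a derivation. The other direction abandoned spacelike bounds, which fail on general slices, in favor of light-sheets [7] and the generalized second law. The resulting singularity theorems [8,9] need no symmetry, but they take a trapped or hyperentropic region as input. The studies of inhomogeneous cosmologies known to us are qualitative or concern special solutions [10].

The closest geometric results are the sharp bounds on the bottom of the Laplace spectrum by Davaux, Munteanu and Wang, and Wang and Zhu [11,12]. Combined with Cheeger's inequality, they bound the *smallest* entropy density on a slice by its *most negative* curvature. One void is enough to satisfy such a bound, so it says nothing about how much entropy a lumpy Universe holds.

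In this paper we answer both questions of [3] for periodic Universes. We show that the distinction between flat and open is really a property of the fundamental group. We then prove a sharp bound on the *total* entropy, determine when it is saturated, and deduce that a graceful exit is needed. These results use the spacelike criterion of [3]. Finally, we replace that criterion by the generalized second law and obtain the Hubble entropy bound, with explicit corrections for curvature, shear and entropy flux.

***Holography in a Periodic Universe:*** Let $M$ be a closed connected $d$-manifold with fundamental group $\Gamma$ and universal cover $X$. We consider globally hyperbolic spacetimes with Cauchy slices $X$, on which all fields are smooth and $\Gamma$-periodic. The cell $M$ may be arbitrarily large, and the fields in it need not be close to any symmetric solution. Flat and open FRW models are included, because Euclidean and hyperbolic space have compact quotients.

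We use the Einstein-frame metric $g=e^{-4\phi/(d-1)}g_{\rm string}$, whose areas are string-frame areas in local Planck units. As in [3], the entropy is described by a density $s\ge0$. We write $V$ and $S$ for the volume and entropy of one cell, and an overbar for the volume average over a cell. A *region* is a bounded open subset of $X$ with smooth boundary.

The 't Hooft condition on a slice is
$$
\int_B s\,dV\le \frac{A(\partial B)}{4G}\qquad\text{for every region }B. \tag{1}
$$
For FRW slices, balls are the critical regions, and (1) is the condition of [3] with $4G=1$. It is shown there that the Fischler-Susskind condition gives the same inequality in the pre-big bang phase.

It is useful to study, for a continuous periodic function $f$ of either sign, the condition
$$
\int_B f\,dV\le A(\partial B)\qquad\text{for every region }B. \tag{2}
$$
Applying (2) to the sets $\{F>t\}$ and using the coarea formula gives
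$$
\int_X fF\,dV\le\int_X|\nabla F|\,dV \tag{3}
$$
for every smooth $F\ge0$ of compact support.

For $d=3$, write the extrinsic curvature as $K_{ij}=Hg_{ij}+\Sigma_{ij}$, with trace $K=3H$ and shear $\Sigma_{ij}$. The Hamiltonian constraint for the spatial scalar curvature is
$$
R=16\pi G\rho+|\Sigma|^2-6H^2. \tag{4}
$$
Here $\rho$ includes the dilaton and any corrections to the Einstein equations. With $R_\pm=\max(\pm R,0)$, we define the curvature scale
$$
\kappa=\Big[\,\overline{(R_-/6)^{3/2}}\,\Big]^{1/3}. \tag{5}
$$
For the open FRW Universe, $\kappa=1/a$.

***The Flat Universe and Its Relatives:*** A group is *amenable* if it has finite subsets whose boundary is an arbitrarily small fraction of their size. Finite and solvable groups are amenable, while groups containing a free group on two generators are not. Our first result holds in every dimension.

*If $\Gamma$ is amenable, (1) on a single slice forces $S=0$. If $\Gamma$ is non-amenable, every slice satisfies (1) for all sufficiently small entropy densities.*

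To verify this, let $h=\inf_B A(\partial B)/{\rm Vol}(B)$ be the Cheeger constant of $X$. Brooks proved that $h=0$ exactly when $\Gamma$ is amenable [13]. A smooth periodic $f$ can be written as $f=\bar f+\Delta\psi$ with $\psi$ periodic. Hence (2) and the divergence theorem give
$$
\bar f\,{\rm Vol}(B)\le(1+\max|\nabla\psi|)\,A(\partial B).
$$
Approximating a continuous $f$ from below, we conclude that
$$
(2)\ \text{ and }\ h=0\quad\Longrightarrow\quad\bar f\le0. \tag{6}
$$
The choice $f=4Gs$ proves the first statement. If $h>0$, then (1) holds whenever $4G\max s\le h$, which proves the second.

The second statement extends to all times if there is a successful exit, in the sense that $g(t)\ge c\,g(t_0)$ in comoving coordinates for some $c>0$. All areas are then at least $c^{(d-1)/2}$ times their values at $t_0$. So (1) holds forever if the comoving entropy density stays below $c^{(d-1)/2}h(t_0)/4G$.

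The sign of the curvature is therefore not the criterion. Periodic Nil and Sol Universes (Bianchi II and VI$_0$) have $R<0$ everywhere, and the latter even has exponential volume growth. Their groups are solvable, so they must have zero entropy. In contrast, $(S^2\times S^1)\#(S^2\times S^1)$ admits metrics with $R>0$ and has a free fundamental group (see Example 1.2 of [12]). Its cover can carry entropy.

***The Open Universe:*** From now on $d=3$ and $X$ is contractible. This includes every periodic deformation, however large, of the flat or open FRW Universe. The last example shows that some such assumption is needed. Our main result is the following.

*On any slice satisfying (1),*
$$
\boxed{\;S\le\frac{\kappa V}{2G}\;} \tag{7}
$$
*Equality holds with $S>0$ if and only if the slice has constant sectional curvature $-\kappa^2<0$ and $s=\kappa/2G$ everywhere.*

For the open FRW Universe with comoving entropy density $\sigma$, (7) reads $4G\sigma\le2a^2$. This is exactly the bound of [3], so dropping the symmetry costs nothing in the constant. Inserting (4), we obtain
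$$
S\le\frac{V^{2/3}}{2G}\left[\int_M\Big(H^2-\frac{8\pi G}{3}\rho-\frac{|\Sigma|^2}{6}\Big)_+^{3/2}dV\right]^{1/3}. \tag{8}
$$
If $\rho\ge0$ and $H$ is constant on the slice, then
$$
S\le S_H\equiv\frac{|H|V}{2G}. \tag{9}
$$
This is the Hubble entropy bound with Verlinde's coefficient. For $S>0$ it is saturated only by a slice of the Milne Universe.

We now prove (7) in the more general form
$$
(2)\quad\Longrightarrow\quad\bar f\le2\kappa. \tag{10}
$$
The test function in (3) will be a truncated Green function. The curvature estimate for it is that of Munteanu and Wang [12], based on Stern's identity [14], except that we keep $R$ under the integral. To pass to total entropy, we show that this test function samples the cell uniformly. That idea is familiar from the theory of harmonic measures on covers [15].

We may assume $\bar f>0$. By (6), $h>0$, so Cheeger's inequality gives
$$
\frac{h^2}{4}\int\psi^2\le\int|\nabla\psi|^2 \tag{11}
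$$
for compactly supported $\psi$. Hence $X$ has a minimal positive Green function $u$, with $-\Delta u=\delta_o$, which is square integrable away from the pole $o$. The geometry is bounded, so the mean value inequality shows that $u\to0$ at infinity. Put
$$
\ell=-\ln u,\qquad w=|\nabla u|,\qquad v=|\nabla\ell|=w/u.
$$
Away from the pole, $\Delta\ell=v^2$. The Cheng-Yau gradient estimate [16] gives $v\le C$ on $\{\ell\ge0\}$. Here and below, $C$ denotes constants that depend only on the metric and the pole.

Every regular level set of $u$ is connected. Indeed, each component bounds a compact domain, because $X$ is contractible. That domain contains $o$, since otherwise the maximum principle would make $u$ constant in it. Two components would therefore be nested, and $u$ would be constant between them. By the Gauss-Bonnet theorem, the Gauss curvature $\mathcal K$ of a regular level set thus satisfies $\int\mathcal K\,dA\le4\pi$.

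The flux of $\nabla u$ through each regular level set has magnitude one. The coarea formula then gives, for compactly supported $\beta$,
$$
\int_X\beta(\ell)\,uv^2\,dV=\int\beta(\ell)\,d\ell. \tag{12}
$$
It follows that
$$
C^{-1}\le\int_{\{n\le\ell\le n+1\}}u\,dV\le C\qquad(n\ge1). \tag{13}
$$
The lower bound comes from (12) and $v\le C$. For the upper bound, apply (11) to $\psi=\beta(\ell)\sqrt u$, where $\beta$ is a translate of a fixed bump function and equals one on $[n,n+1]$. Then $|\nabla\psi|^2=(\beta'-\beta/2)^2uv^2$, whose integral is bounded by (12).

Choose a smooth cutoff $0\le\zeta(\ell)\le1$, equal to one on $[2,L]$ and supported in $[1,L+1]$, with derivatives bounded independently of $L$. Define the average
$$
\langle q\rangle=\frac1Z\int_X q\,\zeta u\,dV,\qquad Z=\int_X\zeta u\,dV.
$$
By (13), $Z$ is comparable to $L$. Moreover, an integral of $u$ times a bounded function times $\zeta'$ or $\zeta''$ is $O(1)$ as $L\to\infty$.

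Since $\Delta(\zeta u)=(\zeta''-\zeta')uv^2$, integration by parts gives $\langle\Delta\psi\rangle=O(1/L)$ for smooth periodic $\psi$. Writing $q=\bar q+\Delta\psi$ for smooth $q$, and then approximating uniformly, we obtain
$$
\langle q\rangle\to\bar q\qquad\text{for every continuous periodic }q. \tag{14}
$$
Also $|\nabla(\zeta u)|=|\zeta-\zeta'|uv$. So (3) with $F=\zeta u$, followed by Hölder's inequality, yields
$$
\bar f\le\langle v\rangle+o(1)\le\langle v^3\rangle^{1/3}+o(1). \tag{15}
$$

It remains to bound $\langle v^3\rangle$. Where $w>0$, the Bochner and Gauss formulas combine into Stern's identity [14],
$$
2\Delta w=\frac{|\nabla^2u|^2}{w}+(R-2\mathcal K)\,w.
$$
Define the tensor
$$
E=\nabla^2u-\frac{3\,du\otimes du-w^2g}{2u}.
$$
Expanding $|E|^2$ and using $\Delta u=0$, we can rewrite the identity as
$$
2\Delta w=\frac{|E|^2}{w}-3\,\nabla w\cdot\nabla\ell-\frac32uv^3+(R-2\mathcal K)\,w. \tag{16}
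$$

Critical points of $u$ are handled by setting $w_\delta=(w^2+\delta)^{1/2}$. Bochner's formula gives $\Delta w_\delta\ge-Cw$ on the support of $\zeta$. Since $\int\zeta\Delta w_\delta=\int w_\delta\Delta\zeta$, Fatou's lemma gives, as $\delta\to0$,
$$
\int_{\{w>0\}}\zeta\,\Delta w\le\int w\,\Delta\zeta=\int(\zeta''+\zeta')uv^3=O(1).
$$
We evaluate the left side with the coarea formula, using (16) on the regular level sets. By Sard's theorem these are almost all level sets. The term containing $\mathcal K$ is at least $-8\pi\int_0^1dt=-8\pi$. Since $w$ is locally Lipschitz, we may also integrate by parts:
$$
-\int\zeta\,\nabla w\cdot\nabla\ell=\int w\,(\zeta+\zeta')v^2=\int\zeta uv^3+O(1).
$$
Collecting terms and dividing by $Z$, we find
$$
\Big\langle\frac{|E|^2}{uw}\Big\rangle+\frac32\langle v^3\rangle\le\langle R_-v\rangle+o(1)\le6\kappa^2\langle v^3\rangle^{1/3}+o(1), \tag{17}
$$
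where the first integrand is set to zero at critical points. The last step uses Hölder's inequality and (14) with $q=R_-^{3/2}$. Thus $\limsup\langle v^3\rangle^{1/3}\le2\kappa$. Together with (15), this proves (10), and hence (7).

We next verify the statement about equality. Suppose $f=4Gs$ has $\bar f=2\kappa>0$. Then (15) and (17) force
$$
\langle v\rangle\to2\kappa,\qquad\langle v^3\rangle\to8\kappa^3,\qquad\langle|E|^2/uw\rangle\to0.
$$
Since $w\le Cu$, and $\nabla^2u$ vanishes almost everywhere on the critical set, we get
$$
\langle D\rangle\to0,\qquad D=|E|^2/u^2+(v-2\kappa)^2.
$$
Fix $r$. Balls $B_r(x)$ centered in $U=\{2+Cr\le\ell\le L-Cr\}$ lie in $\{\zeta=1\}$, and $u$ varies on each by a factor depending only on $r$. Fubini's theorem therefore gives
$$
\int_Uu(x)\int_{B_r(x)}D=o(L).
$$
By (13), $\int_Uu$ is comparable to $L$. So for large $L$ there is $x_r\in U$ with $\int_{B_r(x_r)}D\le1/r$.

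Translate $x_r$ into a fixed cell, normalize $u(x_r)=1$, and let $r\to\infty$. By elliptic estimates, a subsequence converges to a positive harmonic function on $X$ with $E=0$ and $v=2\kappa$. For this limit, $b=\ell/2\kappa$ satisfies
$$
|\nabla b|=1,\qquad\nabla^2b=\kappa\,(g-db\otimes db).
$$
Hence $g=db^2+e^{2\kappa b}g_2$, with $b$ ranging over the whole real line. The curvature stays bounded as $b\to-\infty$ only if $g_2$ is flat. So $X$ is hyperbolic space.

To see that $s$ is uniform, return to the Green function and take $F=(1+\delta\eta)\zeta u$ in (3), with $\eta$ smooth and periodic and $|\delta|$ small. Apply $|Y|\le(|Y|^2+c^2)/2c$ with
$$
Y=(1+\delta\eta)\nabla\ell-\delta\nabla\eta,\qquad c=2\kappa(1+\delta\eta).
$$
We have $\langle(v-2\kappa)^2\rangle\to0$ and $\langle\nabla\ell\cdot\nabla\eta\rangle=\langle\Delta\eta\rangle+o(1)\to0$. Therefore
$$
\overline{f(1+\delta\eta)}\le2\kappa(1+\delta\bar\eta)+O(\delta^2).
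$$
As $\eta$ and the sign of $\delta$ are arbitrary, $f\equiv2\kappa$. Conversely, in hyperbolic space $\Delta b=2\kappa$ and $|\nabla b|=1$. The divergence theorem then shows that $s=\kappa/2G$ satisfies (1).

***Necessity of a Graceful Exit:*** Consider a contracting phase with $H<0$ constant on each slice and decreasing in time. Use $T=\ln(H/H_0)$ as the time coordinate. Let $p$ be one third of the trace of the spatial stress, and assume:

- the Einstein equations hold, with $\rho\ge0$ and $p\le\rho$;
- the entropy per cell never falls below its initial value $S_0>0$.

The energy conditions hold for the dilaton and for all matter obeying the dominant energy condition. The open models of [3] with $\rho\geq 0$ and $|\gamma|\le1$ are a special case. Define
$$
y=\frac{|H|V}{2GS_0},\qquad\epsilon(T)=\max_M\frac{R_+}{K^2}.
$$

*If (1) holds on all slices with $0\le T\le T_*$, then*
$$
2\int_0^{T_*}\exp\Big(-3\int_0^T\epsilon\Big)dT\le y_0^3+\frac43. \tag{18}
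$$
*If $R\le0$ throughout, then*
$$
|H|\le|H_0|\exp\Big(\frac{y_0^3-1}{2}\Big). \tag{19}
$$

The integral in (18) diverges as $T_*\to\infty$ if $R\le3H^2/T$ at late times. This includes any singularity at which $R_+/H^2$ decays uniformly like a power of $1/|H|$, as in Kasner-like collapse. In all these cases, holography requires the classical evolution to end at finite $H$.

To verify the claim, recall that the lapse $N>0$ obeys
$$
-\Delta N+WN=|K|,
$$
$$
W=K_{ij}K^{ij}+4\pi G(\rho+3p)=K^2+R-12\pi G(\rho-p)\le K^2+R.
$$
Evaluating the lapse equation at a minimum of $N$ gives $N\ge1/[(1+\epsilon)|K|]$. Integrating it gives $\int_MWN=Q$, where $Q=|K|V$. Since $dV/dT=\int_MNK$, we have
$$
\frac{dQ}{dT}=Q-K^2\int_MN=\int_M(W-K^2)N\le\int_MNR. \tag{20}
$$
For $R\le0$ in vacuum, this is a monotonicity formula of Lott [17]. Holography adds a definite rate of decrease.

By (4), $R_-\le6H^2$, so $\kappa^3\le|H|\,\overline{R_-}/6$. By (7), $\kappa\ge|H|/y$. Hence
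$$
y\ge1,\qquad\overline{R_-}\ge6H^2/y^3.
$$
Now split $R=R_+-R_-$ in (20). For the positive part use $R_+\le\epsilon K^2$ and $K^2\int_MN=Q-dQ/dT$. For the negative part use the lower bound on $N$. This gives
$$
(1+\epsilon)\frac{dQ}{dT}\le\epsilon Q-\frac{2Q}{3(1+\epsilon)y^3}.
$$
Since $Q$ is a constant multiple of $y$, and $(1+\epsilon)^{-2}\ge1-2\epsilon$,
$$
\frac{d}{dT}\Big(y^3+\frac43\Big)\le3\epsilon\Big(y^3+\frac43\Big)-2.
$$
Integration gives (18). For $\epsilon=0$ it gives $1\le y^3\le y_0^3-2T$, which is (19).

Holography also sets the cost of the exit. On any slice with $H=0$, (8) implies
$$
\Big(\,\overline{\rho_-^{3/2}}\,\Big)^{2/3}\ge\frac{3G}{2\pi}\,\bar s^{\,2}, \tag{21}
$$
where $\rho_-=\max(-\rho,0)$. The corrections responsible for the exit must supply at least this much negative effective energy. The constant is attained by an open FRW bounce saturating (7).

***The Second Law Condition:*** Condition (1) refers to a preferred slicing. We now drop it and assume instead the generalized second law on causal horizons, with matter entropy described by a current $sn^a+j^a$. Here $n^a$ is the future unit normal of the slice and $j^a$ is tangent to it.

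Let $\partial B$ have outward unit normal $\nu$ and mean curvature $\mathcal M$. In this hydrodynamic approximation [18], its quantum expansion $\Theta$ along $n+\nu$ is given by
$$
4G\,\Theta=\mathcal M+K-K_{\nu\nu}-4G(s-j\cdot\nu).
$$
We use Wall's theorem ([8], Theorem 4) in the following form. If a globally hyperbolic spacetime with noncompact Cauchy slices obeys the generalized second law and is future null complete, then
$$
\text{no region in the semiclassical domain has }\Theta<0\text{ on its entire boundary.} \tag{22}
$$
Define the continuous periodic function
$$
\tau=\max_{|\nu|=1}\big(K-K_{\nu\nu}+4G\,j\cdot\nu\big)\le2H+\sqrt{2/3}\,|\Sigma|+4G|j|.
$$

*On every periodic semiclassical slice satisfying (22),*
$$
\boxed{\;S\le\frac{V}{4G}\,(\bar\tau+2\kappa)\;} \tag{23}
$$
*If $\Gamma$ is amenable, the term $2\kappa$ can be omitted.*

No energy condition or special slicing is assumed. Equivalently, under the second law, a Universe whose cell entropy exceeds (23) is future incomplete, even if it is expanding.

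To verify this, put $f=4Gs-\tau$, so that $4G\Theta\le\mathcal M-f$. By (6) and (10), it suffices to show that $f$ satisfies (2). We use the prescribed mean curvature, or $\mu$-bubble, construction [19].

Suppose that $\int_Bf>A(\partial B)$ for some region $B$. Take a region $\Omega$ containing the closure of $B$. On a thin inner collar of $\partial\Omega$ disjoint from $B$, let $e$ be the outward unit normal to the surfaces parallel to $\partial\Omega$. Choose a smooth $\tilde f<f$ such that $\int_B\tilde f>A(\partial B)$, and such that $\tilde f<{\rm div}\,e$ on the collar.

Among finite perimeter subsets $B'$ of $\Omega$, minimize
$$
A(\partial B')-\int_{B'}\tilde f.
$$
A minimizer exists by compactness and lower semicontinuity. It is nonempty because the minimum is negative. It avoids the collar: by the divergence theorem for $e$, removing a piece $P$ of positive volume lying beyond a parallel surface changes the functional by at most $\int_P(\tilde f-{\rm div}\,e)<0$.

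In three dimensions, the boundary of such a minimizer is smooth [19], and its mean curvature is $\mathcal M=\tilde f<f$. Thus $\Theta<0$ everywhere on it, contradicting (22). This proves (23).

The constants in (23) are optimal. For FRW slices with $k=0,-1$ and comoving entropy, it reads
$$
4Gs\le2H+2\sqrt{-k}/a. \tag{24}
$$
Conversely, (24) implies (22). Indeed, every region touches some enclosing sphere from inside, and at the point of contact $\mathcal M>2\sqrt{-k}/a$.

On a slice with $K_{ij}=0$ and $j=0$, (23) reduces to (7) in the non-amenable case and to $S=0$ in the amenable case. At such a turning point, both conclusions of [3] therefore follow from the second law, without assuming spacelike holography.

***The Post-Big Bang Phase:*** An expanding phase that lasts forever, in the sense of being future null complete, is subject to (23) on each periodic slice. If the slices are tori, with any metric, the total entropy left by the exit obeys
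$$
S\le\frac1{4G}\int_M\Big(2H+\sqrt{2/3}\,|\Sigma|+4G|j|\Big)dV. \tag{25}
$$
Without shear and entropy flux, this is the Hubble entropy bound (9), now with $H$ free to vary over the slice. For an open Universe, the allowance grows by at most $\kappa V/2G$. When $\rho\ge0$ and $H$ is uniform, this addition is at most $S_H$.

We close with three remarks on scope. First, periodicity is our substitute for the cosmological principle. The amenability criterion holds in every dimension, but the sharp bounds are proved only for $d=3$, where the Gauss-Bonnet theorem applies to the level sets. Second, we have not excluded a collapse that respects (1) while keeping enough positive curvature for the integral in (18) to converge. Third, we have shown that an exit is needed, not that one exists. For a contracting FRW Universe with $\rho>0$, the right side of (24) is negative, which is Wall's obstruction to bounces [8]. An exit from such a phase must therefore violate the hypotheses of (22).

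In summary, the holographic constraints on string cosmology do not depend on FRW symmetry. The fundamental group decides whether entropy is allowed at all. Two global quantities, the volume and the integral of $R_-^{3/2}$, limit how much is allowed. For given values of these, the open FRW geometry holds more entropy than any other.
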